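\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\di}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hdif}{H^{(\mathrm{dif})}}
\newcommand{\Heps}{H^{(\epsilon)}}
\newcommand{\Wloc}{W^{1,2}_{\mathrm{loc}}}

\begin{document}

\begin{center}{\Large \bf
A short proof of the diffusion approximation for equilibrium
Kawasaki dynamics in continuum}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}
{\bf Abstract}
\end{center}
\noindent In an equilibrium Kawasaki dynamics in continuum, infinitely many
particles move in $\R^d$ by jumps, with rates that keep a Gibbs measure $\mu$
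invariant. Kondratiev, Kutoviy, and Lytvynov [Stochastic Process.\ Appl.\ 118
(2008) 1278--1299] proved that the diffusively scaled generator of this
dynamics, applied to a smooth local function, tends in $L^2(\mu)$ to the
generator of the gradient stochastic dynamics. We give a short proof of their
theorem. One inequality reduces it to Taylor's formula for a single particle in
a frozen configuration, and one moment bound allows us to integrate over that
configuration. The proof covers the same Gibbs measures and test functions, and
it shows that the three extra conditions imposed in the original theorem on the
pair potential are unnecessary.
}
\vspace{3mm}

\section{Introduction}

In a Kawasaki dynamics in continuum, the state is a locally finite set
$\gamma\subset\R^d$ of particles, and it changes by jumps of one particle at a
time. Let $\mu$ be a Gibbs measure for a pair potential $\phi$, and let
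$E(x,\gamma)$ be the energy of a particle at $x$ in the field of $\gamma$. We
consider the dynamics in which $x\in\gamma$ jumps to $y$ at the rate
$$a(x-y)\exp\big[\tfrac12E(x,\gamma\setminus x)
-\tfrac12E(y,\gamma\setminus x)\big],$$
where $a\ge0$ is bounded, radial, and compactly supported. This dynamics was
constructed in \cite{KLR} and is reversible with respect to $\mu$. The diffusive
scaling replaces $a$ by $\epsilon^{-d-2}a(\cdot/\epsilon)$, and we write $\Heps$
for the resulting generator.

The expected limit is the gradient stochastic dynamics, see e.g.\
\cite{AKR,MR,Osa,Yos}, which is informally described by
$$dx_i(t)=-\frac c2\sum_{j\ne i}\nabla\phi(x_i(t)-x_j(t))\,dt
+\sqrt c\,dB_i(t),\qquad i\in\N,$$
with independent Brownian motions $B_i$ and a constant $c$ determined by $a$.
Let $\Hdif$ be its generator. Kondratiev, Kutoviy, and Lytvynov
\cite[Theorem~6.1]{KKL} proved that $\Heps F\to\Hdif F$ in $L^2(\mu)$ for all
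$F$ in a class $\mathfrak D$ of smooth local functions. These functions may be
unbounded, and $\phi$ may be singular at zero. Diffusion approximations were
later obtained for permanental point processes, at the level of Dirichlet forms
\cite{LL}, and for binary jumps \cite{FKKL}. A finite-dimensional counterpart is
found in \cite[Section~4]{LVZ}.

The proof in \cite{KKL} is a computation of $\|\Heps F\|^2$. The square is split
into one-particle and two-particle terms, and these are transferred to the space
of finite configurations by means of the inverse $K$-transform and the
$\star$-convolution. The result is expanded in powers of $\epsilon$, and the
constant term is matched with a corresponding expansion of $\|\Hdif F\|^2$. The
scalar product of $\Heps F$ and $\Hdif F$ requires a second computation of this
kind.

Our aim is to prove the theorem without computing any of these quantities. Put
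$w_\gamma(x)=e^{-E(x,\gamma)/2}$. Both $\Heps F$ and $\Hdif F$, and hence their
difference, have the form
$$\sum_{x\in\gamma}\frac{A(x,\gamma\setminus x)}{w_{\gamma\setminus x}(x)},$$
where $A(x,\gamma)=0$ for $x$ outside a bounded set $\Lambda$. By the
Cauchy--Schwarz inequality and the Georgii--Nguyen--Zessin identity, the squared
$L^2(\mu)$-norm of such a sum is at most a constant times
$$\int\big(1+|\gamma\cap\Lambda|\big)\,
\|A(\cdot,\gamma)\|_{L^2(\Lambda)}^2\,\mu(d\gamma).$$
The singular denominator has cancelled, and there are no two-particle terms.
For a fixed $\gamma$, convergence in $L^2(\Lambda)$ follows from Taylor's
formula and the continuity of translations. To integrate over $\gamma$, we bound
$w_\gamma^2$ and $|\nabla w_\gamma|^2$ by a single product
$\prod_{u\in\gamma}(1+g(x-u))$, where $g$ is integrable. This argument needs
only those assumptions on $\phi$ under which the limiting dynamics is introduced
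in \cite{KKL}.

The separate ingredients have precedents. Li and Lytvynov
\cite[proof of Theorem~3.2]{LL} combined the Cauchy--Schwarz inequality with the
Georgii--Nguyen--Zessin identity in this way to show that a fixed Kawasaki
generator maps cylinder functions into $L^2$. We apply their estimate to the
difference of two generators. Lemma~\ref{moment} below is a variant of Ruelle's
probability estimates \cite{Ru}, and it uses the standard expansion of a product
over finite subconfigurations, cf.\ \cite{KK} and \cite[Lemma~2.1]{KKL}. Weak
differentiation of Boltzmann factors, as in Lemma~\ref{sobolev}, is familiar from
the integration by parts formula of \cite{AKR}. Taylor's formula and the
symmetry of $a$ are also used in \cite{KKL}.

Sections~\ref{conf} and~\ref{gibbs} fix the notation for configurations and
Gibbs measures, and Sections~\ref{kaw} and~\ref{grad} describe the two dynamics.
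The theorem is stated in Section~\ref{main} and proved in Section~\ref{proofs}.
Apart from textbook analysis, the proof quotes only Ruelle's bound on the
correlation functions.

\section{Configurations and correlation functions}\label{conf}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$, $d\in\N$, and let
$\Gamma_0$ consist of the finite ones. We write $|\gamma|$ for the cardinality
of $\gamma$, put $\gamma_\Lambda:=\gamma\cap\Lambda$, and abbreviate $\{x\}$ to
$x$. Identifying $\gamma$ with the sum $\sum_{x\in\gamma}\varepsilon_x$ of Dirac
measures, we embed $\Gamma$ into the space $\ddot\Gamma$ of integer-valued Radon
measures (multiple configurations), for which we use the same notation. Both
spaces carry the Borel $\sigma$-algebra of the vague topology.

For $r\in\Z^d$, let $Q_r:=r+[-\frac12,\frac12)^d$ and
$\gamma_r:=\gamma_{Q_r}$. The notation $\eta\Subset\gamma$ means that $\eta$ is
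a finite subset of $\gamma$. A probability measure $\mu$ on $\Gamma$ has
correlation functions $k_\mu:\Gamma_0\to[0,\infty)$ if, for every measurable
$G:\Gamma_0\to[0,\infty]$,
\begin{equation}\label{corr}
\int_\Gamma\sum_{\eta\Subset\gamma}G(\eta)\,\mu(d\gamma)
=G(\varnothing)+\sum_{n=1}^\infty\frac1{n!}\int_{(\R^d)^n}
(Gk_\mu)(\{x_1,\dots,x_n\})\,dx_1\dotsm dx_n.
\end{equation}

\section{Gibbs measures on configuration spaces}\label{gibbs}

Let $\phi:\R^d\to\R\cup\{+\infty\}$ be an even Borel function which is finite
off the origin. For $\gamma\in\Gamma$ and $x\notin\gamma$, put
$$E(x,\gamma):=\sum_{u\in\gamma}\phi(x-u)$$
if this series converges absolutely, and $E(x,\gamma):=+\infty$ otherwise. A
Gibbs measure with potential $\phi$ and activity $z>0$ is a probability measure
$\mu$ on $\Gamma$ for which the Georgii--Nguyen--Zessin identity \cite{NZ}
\begin{equation}\label{GNZ}
\int_\Gamma\mu(d\gamma)\sum_{x\in\gamma}G(x,\gamma\setminus x)
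=z\int_\Gamma\mu(d\gamma)\int_{\R^d}dx\,e^{-E(x,\gamma)}G(x,\gamma)
\end{equation}
holds for all measurable $G:\R^d\times\Gamma\to[0,\infty]$. Taking $G$ to be an
indicator, we see that, for $\mu$-a.e.\ $\gamma$ and all $x\in\gamma$, the energy
$E(x,\gamma\setminus x)$ is finite and the pair $(x,\gamma\setminus x)$ avoids
any prescribed $dx\otimes\mu$-null set.

We impose Ruelle's conditions on $\phi$. Here $|\cdot|_\infty$ is the maximum
norm.

\begin{description}
\item[(SS)] ({\it Superstability}) For some $b_1>0$, $b_2\ge0$, and all
$\eta\in\Gamma_0$,
$$\sum_{\{x,y\}\subset\eta}\phi(x-y)\ge
\sum_{r\in\Z^d}\big(b_1|\eta_r|^2-b_2|\eta_r|\big).$$

\item[(LR)] ({\it Lower regularity}) For some positive decreasing function
$\ell$ such that $\sum_{r\in\Z^d}\ell(|r|_\infty)<\infty$, we have
$$\sum_{x\in\eta,\,y\in\eta'}\phi(x-y)\ge
-\sum_{r,r'\in\Z^d}\ell(|r-r'|_\infty)\,|\eta_r|\,|\eta'_{r'}|$$
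whenever $\eta,\eta'\in\Gamma_0$ and no cube $Q_r$ meets both of them.

\item[(I)] ({\it Integrability}) $e^{-\phi}-1\in L^1(\R^d)$.
\end{description}

A Gibbs measure $\mu$ is tempered if
$\sup_{N\in\N}N^{-d}\sum_{|r|_\infty<N}|\gamma_r|^2<\infty$ for $\mu$-a.e.\
$\gamma$. We state Ruelle's theorem in the form in which it is also used in
\cite{KKL}.

\begin{theorem}[\cite{Ru}]
Under {\rm (SS), (LR),} and {\rm (I),} tempered Gibbs measures exist for every
$z>0$. Each of them has correlation functions, and for some $\xi,\psi>0$,
\begin{equation}\label{RB}
k_\mu(\eta)\le\xi^{|\eta|}\exp\bigg[-\psi\sum_{r\in\Z^d}|\eta_r|^2\bigg],
\qquad\eta\in\Gamma_0.
\end{equation}
\end{theorem}

From now on, $\mu$ is such a measure. As in \cite{KKL}, we suppose that $\phi$
is bounded above outside some bounded set. This assumption serves for the
construction of the processes and plays no part in Section~\ref{proofs}.

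\section{Kawasaki dynamics}\label{kaw}

Let $a:\R^d\to[0,\infty)$ be bounded, integrable, and even. Consider the
expression
\begin{multline}\label{H}
(HF)(\gamma)=-\sum_{x\in\gamma}\int_{\R^d}dy\,a(x-y)
\exp\big[\tfrac12E(x,\gamma\setminus x)-\tfrac12E(y,\gamma\setminus x)\big]\\
\times\big(F(\gamma\setminus x\cup y)-F(\gamma)\big).
\end{multline}
Take first for $F$ the bounded continuous functions of finitely many sums
$\sum_{x\in\gamma}\varphi(x)$, with $\varphi$ continuous and compactly
supported. By \cite{KLR}, formula \eqref{H} defines on these functions a
non-negative symmetric operator in $L^2(\Gamma,\mu)$. If $H$ is its Friedrichs
extension, then $e^{-tH}$ is the semigroup of a conservative Hunt process on
$\Gamma$ with invariant measure $\mu$. This process is the Kawasaki dynamics.

\section{Gradient stochastic dynamics}\label{grad}

The class $\mathfrak D$ of \cite{KKL} consists of the measurable functions
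$F:\ddot\Gamma\to\R$ with the following properties.

\begin{description}
\item[{\rm(i)}] For every $\gamma\in\ddot\Gamma$, the function
$f_\gamma(x):=F(\gamma+\varepsilon_x)-F(\gamma)$ belongs to $C^2(\R^d)$.

\item[{\rm(ii)}] There is a finite union $\Lambda_F$ of cubes $Q_r$ such that
$F(\gamma)=F(\gamma_{\Lambda_F})$ for all $\gamma$. Moreover, for some
$\zeta>0$, $\tau,\sigma\ge0$, and $p\in(0,1)$,
$$|F(\gamma)|\vee|\nabla f_\gamma(x)|\vee\|\nabla^2f_\gamma(x)\|
\le\zeta^{|\gamma|}\exp\bigg[\tau\bigg(1+\sigma\sum_{r\in\Z^d}
|\gamma_r|^2\bigg)^p\,\bigg]$$
whenever $x\in\Lambda_F$ and $\gamma\in\ddot\Gamma$ is supported in $\Lambda_F$.
\end{description}

We take $\|\cdot\|$ to be the operator norm; the choice does not affect
$\mathfrak D$. Note that $f_\gamma$ vanishes outside $\Lambda_F$ and depends
only on $\gamma_{\Lambda_F}$. For $|\gamma|=n$, the logarithm of the bound in
(ii) is at most $n\log\zeta+\tau(1+\sigma n^2)^p=o(n^2)$. So for every
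$\kappa>0$ there is a constant $C_\kappa$ such that
\begin{equation}\label{U}
U(\gamma):=\sup_{x\in\R^d}\big(|\nabla f_\gamma(x)|\vee
\|\nabla^2f_\gamma(x)\|\big)
\le C_\kappa\,e^{\kappa|\gamma_{\Lambda_F}|^2},\qquad\gamma\in\Gamma.
\end{equation}

The limiting dynamics is defined under the following assumption, which is the
hypothesis of \cite[Theorem~5.1]{KKL}.

\begin{description}
\item[(D)] ({\it Differentiability}) The function $e^{-\phi}$ is differentiable
on $\R^d$, $\phi$ is differentiable on $\R^d\setminus\{0\}$, and
$e^{-\phi}\big(|\nabla\phi|+|\nabla\phi|^2\big)\in L^1(\R^d)$.
\end{description}

For $x\in\gamma$, put $\nabla_xF(\gamma):=\nabla f_{\gamma\setminus x}(x)$ and
$\Delta_xF(\gamma):=\Delta f_{\gamma\setminus x}(x)$, the derivatives being
taken with the configuration $\gamma\setminus x$ held fixed. Let $c>0$. Under
(D), the quadratic form
$\frac c2\int_\Gamma\sum_{x\in\gamma}|\nabla_xF(\gamma)|^2\,\mu(d\gamma)$ on
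$\mathfrak D$ is closable, and its closure is associated with a conservative
diffusion on $\ddot\Gamma$, the gradient stochastic dynamics; see \cite{AKR,MR}
and \cite[Section~5]{KKL}. Its generator acts on $F\in\mathfrak D$ by
\begin{equation}\label{Hdif}
(\Hdif F)(\gamma)=\frac c2\sum_{x\in\gamma}\bigg(-\Delta_xF(\gamma)
+\sum_{u\in\gamma\setminus x}\la\nabla_xF(\gamma),\nabla\phi(x-u)\ra\bigg).
\end{equation}

\section{Main result}\label{main}

Suppose that $a$ is radial and has compact support, and set
$c:=\int_{\R^d}a(h)(h^1)^2\,dh$. By symmetry,
\begin{equation}\label{sym}
\int_{\R^d}a(h)h^i\,dh=0,\qquad\int_{\R^d}a(h)h^ih^j\,dh=c\,\delta_{ij}.
\end{equation}
Let $\Heps$ be the Kawasaki generator with $\epsilon^{-d-2}a(\cdot/\epsilon)$ in
place of $a$. On $\mathfrak D$ it is still given by \eqref{H}, see
\cite[Section~6]{KKL}. After the substitution $y=x+\epsilon h$, this formula
reads
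\begin{multline}\label{Heps}
(\Heps F)(\gamma)=-\epsilon^{-2}\sum_{x\in\gamma}\int_{\R^d}dh\,a(h)
\exp\big[\tfrac12E(x,\gamma\setminus x)
-\tfrac12E(x+\epsilon h,\gamma\setminus x)\big]\\
\times\big(F(\gamma\setminus x\cup(x+\epsilon h))-F(\gamma)\big).
\end{multline}

\begin{theorem}\label{thm}
Let $\mu$ be as in Section~{\rm\ref{gibbs}}, and let {\rm(D)} hold. Let $a\ge0$
be bounded, radial, and compactly supported, and let $c$ be as in \eqref{sym}.
Then, for every $F\in\mathfrak D$,
\begin{equation}\label{conv}
\lim_{\epsilon\to0}\big\|\Heps F-\Hdif F\big\|_{L^2(\Gamma,\mu)}=0.
\end{equation}
\end{theorem}

Like the original proof, ours starts from the explicit expressions \eqref{Hdif}
and \eqref{Heps}. It uses nothing about the associated forms and processes, and
it does not presuppose that the two expressions are square integrable.

\begin{remark}{\rm
In \cite[Theorem~6.1]{KKL}, the convergence \eqref{conv} is proved under the
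above hypotheses (compact support of $a$ is condition a) there) and three
further ones:
\begin{itemize}
\item[b)] $e^{-\phi/2}\in C^1_{\mathrm b}(\R^d)$;
\item[c)] $x\mapsto\sup_{|y-x|\le\delta}e^{-\phi(y)/2}|\nabla\phi(y)|$ is
integrable for some $\delta>0$;
\item[d)] $e^{-\phi/2}|\nabla\phi|$ is integrable on some bounded open set and
bounded off it.
\end{itemize}
Thus Theorem~\ref{thm} contains that result, and it applies to more potentials.
For instance, let $\theta\ge0$ be smooth, even, supported in the unit ball, and
equal to $1$ near zero. For $1<\beta\le2$, the potential
$\phi(x)=-\beta\,\theta(x)\log|x|$ satisfies our assumptions but violates b).
}\end{remark}

\begin{remark}{\rm
If $\mathfrak D$ is a core for $\Hdif$, then \eqref{conv} implies that the
finite-dimensional distributions of the equilibrium processes converge weakly
\cite[Corollary~6.1]{KKL}. That deduction makes no other use of b)--d), so these
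conditions can be dropped there too. For smooth, rapidly decaying potentials,
the core property follows from \cite{CPY}.
}\end{remark}

\section{Proofs}\label{proofs}

We begin with the moment bound.

\begin{lemma}\label{moment}
Let $\Lambda$ be a union of $m\ge1$ cubes $Q_r$, and let
$q:\R^d\to[0,\infty)$ be integrable. Then
$$\int_\Gamma e^{\psi|\gamma_\Lambda|^2/m}\prod_{u\in\gamma}\big(1+q(u)\big)\,
\mu(d\gamma)\le\exp\big[\xi\big(m+\|q\|_{L^1}\big)\big].$$
\end{lemma}

\noindent{\it Proof.} Let $\chi_\Lambda$ be the indicator of $\Lambda$, and put
$$G(\eta):=e^{\psi|\eta_\Lambda|^2/m}\prod_{u\in\eta}(\chi_\Lambda+q)(u),
\qquad\eta\in\Gamma_0.$$
Expanding the product over $u\in\gamma\setminus\Lambda$, we see that the
integrand in the lemma is the sum of $G(\eta)$ over those $\eta\Subset\gamma$
which contain $\gamma_\Lambda$. Hence it is at most
$\sum_{\eta\Subset\gamma}G(\eta)$. Since
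$|\eta_\Lambda|^2\le m\sum_r|\eta_r|^2$, the bound \eqref{RB} gives
$(Gk_\mu)(\eta)\le\prod_{u\in\eta}\xi\,(\chi_\Lambda+q)(u)$. Now apply
\eqref{corr}.\quad$\square$\vspace{2mm}

Define
$$g:=|e^{-\phi}-1|+e^{-\phi}\big(2|\nabla\phi|+|\nabla\phi|^2\big),\qquad
P(x,\gamma):=\prod_{u\in\gamma}\big(1+g(x-u)\big),$$
with $g(0):=0$. By (I) and (D), $g$ is integrable. Lemma~\ref{moment} with
$q=g(x-\cdot)$ therefore yields, for any $\Lambda$ as in the lemma and any ball
$B\subset\R^d$,
\begin{equation}\label{dom}
\int_\Gamma\mu(d\gamma)\,e^{\psi|\gamma_\Lambda|^2/m}
\int_BP(x,\gamma)\,dx<\infty.
\end{equation}
In particular, $P(\cdot,\gamma)$ is locally integrable for $\mu$-a.e.\ $\gamma$.
Below, $\Wloc$ is the space of functions on $\R^d$ which are locally square
integrable together with their weak gradient.

\begin{lemma}\label{sobolev}
If $P(\cdot,\gamma)$ is locally integrable, then
$w_\gamma:=e^{-E(\cdot,\gamma)/2}$ belongs to $\Wloc$, and for a.e.\ $x$,
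\begin{equation}\label{w}
\nabla w_\gamma(x)=-\frac12\,w_\gamma(x)\sum_{u\in\gamma}\nabla\phi(x-u),\qquad
\big(w_\gamma(x)+|\nabla w_\gamma(x)|\big)^2\le P(x,\gamma),
\end{equation}
the series being absolutely convergent.
\end{lemma}

\noindent{\it Proof.} By (D), the function $v:=e^{-\phi/2}$ is continuous on
$\R^d$ and differentiable off the origin, and
$\nabla v=-\frac12v\nabla\phi$ is square integrable. A differentiable function
on a compact interval is absolutely continuous if its derivative is integrable
\cite[Theorem~7.21]{Rud}. So $v$ is locally absolutely continuous on almost
every line parallel to a coordinate axis (for $d=1$, argue on each side of the
origin and use continuity). Hence $v\in\Wloc$, with weak gradient $\nabla v$.

If $\gamma$ is finite, then $w_\gamma=\prod_{u\in\gamma}v(\cdot-u)$. The product
rule for locally bounded functions in $\Wloc$ \cite[Proposition~9.4]{Br} shows
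that $w_\gamma\in\Wloc$ and gives the formula for $\nabla w_\gamma$. As
$1+\sum_it_i\le\prod_i(1+t_i)$ for $t_i\ge0$, we get
$$\big(w_\gamma(x)+|\nabla w_\gamma(x)|\big)^2\le
\prod_{u\in\gamma}e^{-\phi(x-u)}\big(1+|\nabla\phi(x-u)|\big)^2
\le P(x,\gamma).$$

For a general $\gamma$, let $\gamma^n:=\{u\in\gamma:|u|\le n\}$. For a.e.\ $x$
we have $x\notin\gamma$ and $\sum_{u\in\gamma}g(x-u)\le P(x,\gamma)<\infty$. At
every non-zero point where $g\le\frac12$, we have $e^{-\phi}\ge\frac12$, and
hence $|\phi|+|\nabla\phi|\le2g$. So the series $\sum_{u\in\gamma}\phi(x-u)$ and
$\sum_{u\in\gamma}\nabla\phi(x-u)$ converge absolutely. Thus, almost everywhere,
$w_{\gamma^n}$ tends to $w_\gamma$ and $\nabla w_{\gamma^n}$ tends to the
expression in \eqref{w}. Both sequences are dominated by
$P(\cdot,\gamma)^{1/2}$, so they also converge in $L^2_{\mathrm{loc}}$. This
proves the lemma.\quad$\square$\vspace{2mm}

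\noindent{\it Proof of Theorem\/} \ref{thm}. Fix $F\in\mathfrak D$ and $R>0$
such that $a(h)=0$ for $|h|>R$. Choose a union $\Lambda$ of $m\ge1$ cubes $Q_r$
containing the closed $R$-neighbourhood of $\Lambda_F$, and a ball $B$
containing the closed $R$-neighbourhood of $\Lambda$. For $\gamma$ as in
Lemma~\ref{sobolev}, write $w=w_\gamma$ and $f=f_\gamma$, and set
\begin{align*}
A_\epsilon(x,\gamma)&:=\epsilon^{-2}\int_{\R^d}a(h)\,w(x+\epsilon h)
\big(f(x+\epsilon h)-f(x)\big)\,dh,\qquad0<\epsilon\le1,\\
A_0(x,\gamma)&:=c\,\la\nabla w(x),\nabla f(x)\ra+\frac c2\,w(x)\Delta f(x).
\end{align*}
These functions vanish for $x\notin\Lambda$.\vspace{2mm}

{\it Step 1: reduction to one particle.} Put $H^{(0)}:=\Hdif$. By \eqref{Hdif},
\eqref{Heps}, \eqref{w}, and the observation following \eqref{GNZ}, for each
$\epsilon\in[0,1]$ and $\mu$-a.e.\ $\gamma$,
$$(\Heps F)(\gamma)=-\sum_{x\in\gamma_\Lambda}
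e^{E(x,\gamma\setminus x)/2}A_\epsilon(x,\gamma\setminus x).$$
We apply the Cauchy--Schwarz inequality to the sum over $x$, and then use
\eqref{GNZ}, whose density $e^{-E}$ cancels the factor $e^{E}$:
\begin{align}
\big\|\Heps F-H^{(0)}F\big\|^2_{L^2(\Gamma,\mu)}
&\le\int_\Gamma\mu(d\gamma)\,|\gamma_\Lambda|\sum_{x\in\gamma_\Lambda}
e^{E(x,\gamma\setminus x)}(A_\epsilon-A_0)^2(x,\gamma\setminus x)\notag\\
&\le z\int_\Gamma\mu(d\gamma)\,\big(1+|\gamma_\Lambda|\big)\,
\big\|(A_\epsilon-A_0)(\cdot,\gamma)\big\|^2_{L^2(\Lambda)}.\label{red}
\end{align}

{\it Step 2: the limit for a fixed configuration.} Let $\gamma$ be as in
Lemma~\ref{sobolev}, and write $\di_h:=\la h,\nabla\ra$. We have
\begin{multline*}
w(x+\epsilon h)\big(f(x+\epsilon h)-f(x)\big)
=\big(w(x+\epsilon h)-w(x)\big)\big(f(x+\epsilon h)-f(x)\big)\\
+w(x)\big(f(x+\epsilon h)-f(x)-\epsilon\,\di_hf(x)\big)
+\epsilon\,w(x)\,\di_hf(x).
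\end{multline*}
By \eqref{sym}, the last term integrates to zero against $a(h)\,dh$. In the
other two terms we use Taylor's formula with integral remainder. (For
$w\in\Wloc$, the first-order formula holds for a.e.\ $x$, by mollification.)
This gives, for a.e.\ $x$,
\begin{multline}\label{taylor}
A_\epsilon(x,\gamma)=\int_{\R^d}a(h)\bigg[
\int_0^1\di_hw(x+s\epsilon h)\,ds\int_0^1\di_hf(x+t\epsilon h)\,dt\\
+w(x)\int_0^1(1-t)\,\di_h^2f(x+t\epsilon h)\,dt\bigg]dh.
\end{multline}
By the second equality in \eqref{sym}, formula \eqref{taylor} is true for
$\epsilon=0$ as well.

For fixed $h$ with $|h|\le R$, the square bracket is a continuous function of
$\epsilon\in[0,1]$ with values in $L^2(\Lambda)$. Indeed, translations are
continuous in $L^2_{\mathrm{loc}}$, while $\di_hf$ and $\di_h^2f$ are bounded
and uniformly continuous. By \eqref{U} and \eqref{w}, the $L^2(\Lambda)$-norm of
the bracket is at most
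$$|h|^2\,U(\gamma)\big(\|\nabla w\|_{L^2(B)}+\|w\|_{L^2(B)}\big)
\le2|h|^2\,U(\gamma)\bigg(\int_BP(x,\gamma)\,dx\bigg)^{1/2}.$$
Since $\int a(h)|h|^2\,dh=cd$, Minkowski's inequality and dominated convergence
in $h$ show that $A_\epsilon(\cdot,\gamma)\to A_0(\cdot,\gamma)$ in
$L^2(\Lambda)$ as $\epsilon\to0$, and that
\begin{equation}\label{bound}
\|A_\epsilon(\cdot,\gamma)\|^2_{L^2(\Lambda)}
\le4c^2d^2\,U(\gamma)^2\int_BP(x,\gamma)\,dx,\qquad\epsilon\in[0,1].
\end{equation}

{\it Step 3: integration over the configuration.} By Step 2, the integrand in
the last line of \eqref{red} tends to zero for $\mu$-a.e.\ $\gamma$. By
\eqref{bound} and by \eqref{U} with $\kappa=\psi/(4m)$, it is at most
$$C\,e^{\psi|\gamma_\Lambda|^2/m}\int_BP(x,\gamma)\,dx,$$
where $C$ depends on neither $\epsilon$ nor $\gamma$. This function is
$\mu$-integrable by \eqref{dom}, so \eqref{conv} follows by dominated
convergence. The same estimates, with $A_\epsilon$ in place of
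$A_\epsilon-A_0$, show that $\Heps F\in L^2(\Gamma,\mu)$ for every
$\epsilon\in[0,1]$.\quad$\square$

\end{document}
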